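\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Eu}{\mathbb E}
\newcommand{\Hy}{\mathbb H}
\newcommand{\M}{\widetilde M}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{{\rm h}_{\rm top}(g)}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\SL}{\widetilde{\rm SL}_2}

\begin{document}
\title[Topological entropy and volume entropy]{Topological entropy and volume entropy of compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
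We study which closed manifolds carry a metric whose topological entropy equals its volume entropy. For fundamental groups of subexponential growth this is the zero entropy problem of Paternain and Petean. We prove that a compact complex surface which is not of general type carries such a metric if and only if it admits a geometric structure or is diffeomorphic to $\C P^2\#\overline{\C P^2}$. A surface of general type which carries one and is not simply connected must be aspherical.

Both results come from an obstruction which is valid for every infinite fundamental group: in dimension at most four, equality of the two entropies forces the universal covering to be contractible or homotopy equivalent to $S^2$ or $S^3$. In these dimensions this removes the factor $1/2$ from the entropy inequality of Paternain and Petean, as they had asked.
\end{abstract}

\maketitle

\section{Introduction}

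A $C^\infty$ Riemannian metric $g$ on a closed connected manifold $M$ has two basic growth rates. One is the topological entropy $\h$ of its geodesic flow. The other is the {\it volume entropy} $\la(g)$, the exponential growth rate of balls in the universal covering $\M$. A. Manning \cite{Ma} proved that
\[\h\geq\la(g),\]
with equality in non-positive curvature. A. Freire and R. Ma\~n\'e \cite{FrM} extended the equality to metrics without conjugate points. We will call a $C^\infty$ metric {\it tight} if $\h=\la(g)$. When $\pi_1(M)$ has subexponential growth, the tight metrics are exactly those of zero entropy.

G. Paternain and J. Petean \cite[Theorems E and F]{PP1} determined the compact complex surfaces of Kodaira dimension $\kappa\leq1$ with a metric of zero entropy, apart from possible unknown surfaces of class VII. In \cite{PP2} they removed this exception. They also showed that if a closed 4-manifold with infinite fundamental group has a metric of zero entropy, then $\M$ is rationally a point, $S^2$ or $S^3$. Their tool is the inequality
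\begin{equation}\label{half}
\h>\frac{\la(g)}{2}.
\end{equation}
It holds whenever a finite simply connected complex maps to $M$ with exponentially growing rank on loop space homology (\cite[Theorem C]{PP1} and \cite[Technical Lemma]{PP2}). If $\pi_1(M)$ grows exponentially, (\ref{half}) is weaker than Manning's inequality, and in \cite{PP2} they ask whether the factor $1/2$ can be dropped.

The aim of this article is to extend both the obstruction and the classification to arbitrary fundamental groups. As in \cite{PP1}, a {\it geometric structure} is a locally homogeneous metric, not necessarily compatible with the complex structure.

\medskip

\noindent{\bf Theorem A.} {\it Let $S$ be a compact complex surface which is not of general type. The following are equivalent:
\begin{enumerate}
\item $S$ admits a tight metric;
\item $S$ admits a geometric structure or is diffeomorphic to $\C P^2\#\overline{\C P^2}$;
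\item $S$ is $\C P^2$, a $\C P^1$-bundle over a curve, or a minimal surface with Euler number zero.
\end{enumerate}}

\medskip

The surfaces in (3) whose fundamental group grows subexponentially are those listed in \cite[Theorems E and F]{PP1}. The others are the ruled surfaces of genus at least two, the Inoue surfaces with $b_2=0$, and the surfaces with $\kappa=1$ and Euler number zero. Manning's inequality is strict for every metric on a blow-up of one of these. It is also strict on every elliptic surface with positive Euler number.

At one point we use the global spherical shell theorem, proved in the recent preprints \cite{O,VII}. A reader who prefers not to rely on it should exclude from Theorem A the (then hypothetical) aspherical surfaces of class VII with $b_2>0$. Nothing else depends on it.

For the remaining Kodaira dimension we prove:

\medskip

\noindent{\bf Theorem B.} {\it Let $S$ be a surface of general type which admits a tight metric. Then either $S$ is aspherical, and hence has ample canonical bundle, or $S$ is simply connected with $b_2(S)=2$.}

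\medskip

The obstruction behind these two theorems makes no use of the complex structure.

\medskip

\noindent{\bf Theorem C.} {\it Let $M$ be a closed manifold of dimension at most four with infinite fundamental group. If $M$ admits a tight metric, then $\M$ is contractible or homotopy equivalent to $S^2$ or $S^3$.}

\medskip

The product metrics on $T^4$, $S^2\times T^2$ and $S^3\times S^1$ show that all three cases occur. The question in \cite{PP2} therefore has a positive answer in these dimensions.

\medskip

\noindent{\bf Corollary.} {\it Let $M$ be a closed manifold of dimension at most four, and let $f:K\to M$ be a map from a finite simply connected complex. Suppose that, over some prime field, the rank of $H_{\leq i}(\Omega f)$ grows exponentially in $i$. Then $\h>\la(g)$ for every $C^\infty$ metric $g$ on $M$.}

\medskip

For connected sums no restriction on the dimension is needed. The next result is \cite[Theorem D]{PP1} with zero entropy replaced by tightness.

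\medskip

\noindent{\bf Theorem D.} {\it Let $X_1$ and $X_2$ be closed manifolds of dimension $d\geq3$ with $|\pi_1(X_1)|\geq3$. If $X_1\#X_2$ admits a tight metric, then $X_2$ is a homotopy sphere.}

\medskip

Let us describe the method. As in \cite{G,P,PP1}, we count geodesics by means of the homology of path spaces. To avoid losing part of $\la(g)$, we begin with long minimizing geodesics in $\M$ and let them make short detours around nearby spheres. A detour costs a fixed length $C$. If we can choose it among $D$ homologically independent spheres, we gain as soon as $\log D>C\la(g)$. So we must show that most geodesics keep passing near new homology classes. In dimension four, Poincar\'e duality turns this into a statement about the action of $\pi_1(M)$ on $H^1_c(\M)$ and $H^2_c(\M)$. That statement, Proposition \ref{few}, is the main new ingredient.

Three questions remain open here. We do not know whether every aspherical surface of general type has a tight metric. Those with a metric of non-positive curvature do, and the Mostow--Siu surfaces \cite{MS} show that they need not be geometric. We do not decide whether the second alternative of Theorem B occurs; no such surface is known, and the same exception appears in \cite{PP2}. Finally, we do not know whether the Corollary holds in dimension five or more (see Remark \ref{five}).

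Section 2 contains the counting argument and the proof of Theorem D. Sections 3 and 4 prove Theorem C. In Section 5 we exhibit tight metrics, and in Section 6 we prove Theorems A and B.

\section{Obstructions to tightness}

Let $(M,g)$ be a closed Riemannian manifold, $\pi$ the deck group of $\M$, and $k$ a field. Fix $o\in\M$ and write $|\ga|=d(o,\ga o)$ and $B_n=\{\ga\in\pi:|\ga|\leq n\}$. Then
\[\la:=\la(g)=\lim_{n\to\infty}\frac1n\log|B_n|.\]
Let $\Omega(x,y)$ be the space of piecewise smooth paths in $\M$ from $x$ to $y$, and let $\Omega^T(x,y)$ consist of those of length at most $T$. We denote by $r(\ga,T)$ the rank of the map
\[H_*(\Omega^T(o,\ga o);k)\to H_*(\Omega(o,\ga o);k).\]

\begin{Lemma}\label{morse}
$\displaystyle\h\geq\limsup_{T\to\infty}\frac1T\log\sum_{\ga\in\pi}r(\ga,T)$.
\end{Lemma}

\begin{proof}
Let $n_T(o,y)$ be the number of geodesics of length at most $T$ from $o$ to $y$. A standard consequence of Yomdin's theorem \cite{Y} is
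\[\h\geq\limsup_{T\to\infty}\frac1T\log\int_{\M}n_T(o,y)\,dy;\]
see \cite[Chapter 3]{P} and \cite[Section 4]{PP1}. Choose $0<\eps<1$ so that the balls $B(\ga o,\eps)$ are disjoint. For $y\in B(\ga o,\eps)$, appending a minimizing segment is a homotopy equivalence $\Omega(o,\ga o)\to\Omega(o,y)$ which increases lengths by less than $1$. Almost every such $y$ is not conjugate to $o$, and then Morse theory gives $n_{T+1}(o,y)\geq r(\ga,T)$. Now integrate over the balls.
\end{proof}

Given a finite subset $F$ of a group, an {\it $F$-chain} is a finite or infinite sequence $\ga_0,\ga_1,\dots$ with all $\ga_i^{-1}\ga_{i+1}\in F$. Its {\it length} is the number of steps. If $V$ is a subspace of a representation of the group, the {\it $V$-span} of the chain is $\sum_i\ga_iV$.

Let $\Delta$ be the diameter of $M$ and put $F=\{\ga\in\pi:|\ga|\leq2\Delta+1\}$. For each integer $n\geq0$ and each $\ga\in B_n$, choose a minimizing geodesic $c:[0,n]\to\M$ from $o$ to $\ga o$. Then choose $\ga_0=1,\ga_1,\dots,\ga_n=\ga$ with $d(\ga_io,c(i))\leq\Delta$. This is an $F$-chain, which we call the {\it track} of $\ga$.

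\begin{Lemma}\label{detour}
Let $\Sigma$ be a finite set of maps from spheres of dimension at least two to $\M$, and let $V\subset H_*(\M;k)$ be spanned by their homology classes. There is a constant $C>0$ such that the following hold for all $n,m$ and all $\ga\in B_n$ with track $(\ga_i)$.
\begin{enumerate}
\item[(a)] Suppose that $\M$ is homotopy equivalent to the suspension of a connected complex. If $I_1,\dots,I_m$ are non-empty subsets of $\{0,\dots,n\}$ with $\max I_j\leq\min I_{j+1}$, then
\[r(\ga,n+Cm)\geq\prod_{j=1}^m\dim\sum_{i\in I_j}\ga_iV.\]
\item[(b)] If $\Sigma$ has one element and the $V$-span of the track has dimension $N$, then $r(\ga,n+Cm)\geq\binom Nm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
After a homotopy, each $\sigma:S^{q+1}\to\M$ in $\Sigma$ is adjoint to a family $\hat\sigma:S^q\to\Omega^{\ell}(o,o)$, for some fixed $\ell$. Put $C=\ell+2\Delta$.

Take times $t_1\leq\dots\leq t_m$ in $\{0,\dots,n\}$ and spheres $\sigma_1,\dots,\sigma_m\in\Sigma$. Consider the paths which follow $c$, but at each time $t_j$ go to $\ga_{t_j}o$ along a fixed minimizing segment, run through a loop of the family $\ga_{t_j}\hat\sigma_j$, and come back. They define a cycle
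\begin{equation}\label{cycle}
S^{q_1}\times\dots\times S^{q_m}\to\Omega^{n+Cm}(o,\ga o).
\end{equation}
Identify $\Omega(o,\ga o)$ with the loop space $\Omega\M$ by appending the reverse of $c$. The class of (\ref{cycle}) becomes a Pontryagin product $y_1\cdots y_m$. Here $y_j$ is represented by the adjoint of a sphere with homology class $x_j=\ga_{t_j}[\sigma_j]$.

In case (a), the Bott--Samelson theorem \cite{BS} identifies $H_*(\Omega\M;k)$ with the tensor algebra on $\widetilde H_*(\M;k)$, with degrees lowered by one. The homology suspension is the projection onto tensors of length one. Hence $y_j$ is $\pm x_j$ plus longer tensors, and the component of length $m$ of $y_1\cdots y_m$ is $\pm x_1\otimes\dots\otimes x_m$. As $t_j\in I_j$ and $\sigma_j\in\Sigma$ vary, these components span the tensor product of the spaces $\sum_{i\in I_j}\ga_iV$.

In case (b), choose $N$ times $t$ for which the classes $\ga_t[\sigma]$ are independent, and choose dual classes $u_t\in H^{q+1}(\M;k)$. Let $\omega_t\in H^q(\Omega\M;k)$ be the cohomology suspension of $u_t$. Form the cycle (\ref{cycle}) for a set $I$ of $m$ of these times. Restriction to the factors shows that $\omega_t$ pulls back to the generator of the corresponding factor, up to sign, if $t\in I$, and to zero otherwise. So for $|J|=m$ the product $\prod_{t\in J}\omega_t$ is non-zero on this cycle exactly when $J=I$. The $\binom Nm$ cycles are therefore independent.
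\end{proof}

Ordered products as in (b) were used by U. Frauenfelder and F. Schlenk \cite{FS} to count geodesics when $\pi$ has polynomial growth.

\begin{Proposition}\label{linear}
Suppose that $\pi$ is infinite. Suppose also that there are a spherical class $x\in H_j(\M;k)$, $j\geq2$, and a constant $b>0$ such that
\[\dim{\rm span}\{\ga x:\ga\in E\}\geq b|E|\]
for all finite $E\subset\pi$. Then $\h>\la(g)$.
\end{Proposition}

\begin{proof}
The number of $\ga$ with $n/2\leq|\ga|\leq n$ has exponential growth rate $\la$. (If $\la=0$, this only says that such elements exist for large $n$.) The track of such an element contains at least $n/(4\Delta+2)$ distinct elements. Its $kx$-span thus has dimension at least $an$, where $a=b/(4\Delta+2)$. For $0<\eps<a$ and $m=\lfloor\eps n\rfloor$, Lemma \ref{detour}(b) gives $r(\ga,n+Cm)\geq(a/\eps)^m$. By Lemma \ref{morse},
\[\h\geq\frac{\la+\eps\log(a/\eps)}{1+C\eps}.\]
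This exceeds $\la$ when $\eps$ is small.
\end{proof}

\subsection{Connected sums}

\begin{proof}[Proof of Theorem D]
Let $M=X_1\#X_2$. If $\pi$ is finite, a tight metric has zero entropy and the statement is \cite[Theorem D]{PP1}. So assume that $\pi$ is infinite and that $X_2$ is not a homotopy sphere. We verify the hypothesis of Proposition \ref{linear}.

Suppose first that $X_2$ is simply connected. Its first non-zero reduced homology group has degree $j$ with $2\leq j<d$. By the Hurewicz theorem there are a prime $p$ and a $j$-sphere in the punctured manifold $X_2^0$ whose class in $H_j(X_2;\Z/p)$ is non-zero. The manifold $\M$ contains disjoint copies of $X_2^0$ indexed by $\pi$, and collapsing the complement of any one of them gives a map $\M\to X_2$. These maps show that the lifts of the sphere are linearly independent.

Suppose now that $\pi_1(X_2)\neq1$. The lifts of the connecting sphere are permuted simply transitively by $\pi$. They correspond to the edges of a tree whose vertices have valence $|\pi_1(X_1)|$ or $|\pi_1(X_2)|$. Erase the vertices of valence two, if there are any, so that each new edge consists of at most two old ones. All valences are now at least three. Working outwards from a root, colour the new edges with three colours so that every vertex sees all three.

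Any finite set $E$ of lifted spheres contains a subset $E'$, with $|E'|\geq|E|/6$, whose members lie on distinct edges of one colour. Each of these edges extends to a bi-infinite line whose other edges alternate between the other two colours. This line gives a proper path in $\M$ which crosses the chosen sphere once and misses the rest of $E'$. Intersection numbers with these paths show that $E'$ is independent in $H_{d-1}(\M;\Z/2)$.
\end{proof}

\section{Cohomology with compact supports}

In this section $X$ is a simply connected, locally finite simplicial complex on which a group $\Gamma$ acts freely, simplicially and cocompactly. Cochains are simplicial, with coefficients in a field $k$. Our goal is:

\begin{Proposition}\label{few}
Suppose that $\dim H^2_c(X)\geq2$. Then there is a finite dimensional subspace $V\subset H^2_c(X)$ with the following property. For every finite $F\subset\Gamma$, every $D$ and every $\eps>0$ there is a constant $K$ such that, for all $n$, the $F$-chains which start at $1$, have length at most $n$ and have $V$-span of dimension at most $D$ have at most $Ke^{\eps n}$ different endpoints.
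\end{Proposition}

The proof is in the spirit of F. T. Farrell's work on invariant subspaces of the second cohomology of a group \cite{Fa}, and of the study of separating quasi-lines in \cite{Pa}. We will not need results from those papers.

Fix a vertex $o$. For a set $A$ of vertices, let $N_r(A)$ be the full subcomplex on the vertices at edge distance at most $r$ from $A$. ``Almost all'' will mean all but finitely many.

\begin{Definition}
A {\rm tube} is an infinite subcomplex $L\subset X$ such that every finite set of vertices is avoided by some connected subcomplex of $L$ containing almost all simplices of $L$. A tube {\rm carries} a subspace $W\subset H^2_c(X)$ if each class in $W$ has a finitely supported representative $\delta c$, where $c$ is a $1$-cochain, possibly of infinite support, which vanishes on all edges outside $L$.
\end{Definition}

If $f$ is a 0-cochain and $\delta f$ vanishes on almost all edges of a tube, then $f$ takes the same value at almost all vertices of that tube.

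A {\it ray} is an infinite injective $F$-chain in $\Gamma$, for some finite $F$. If $(x_i)$ is a ray, then $N_r(\{x_io\})$ is a tube for all large $r$, as one sees by discarding initial segments of the ray.

\begin{Lemma}\label{push}
Let $W\subset H^2_c(X)$ be finite dimensional, and let $(x_i)$ be a ray with $x_iW=W$ for all $i$. Then $N_r(\{x_io\})$ carries $W$ for all large $r$.
\end{Lemma}

\begin{proof}
Choose finitely supported representatives $\alpha(a)$ depending linearly on $a\in W$. For each of the finitely many steps $s=x_i^{-1}x_{i+1}$ write
\[\alpha(a)-s\,\alpha(s^{-1}a)=\delta\beta_s(a),\]
with $\beta_s(a)$ finitely supported and linear in $a$. All these cochains are supported in one finite subcomplex. Put $s_i=x_i^{-1}x_{i+1}$. The sum
\[c=\sum_{i\geq0}x_i\,\beta_{s_i}(x_i^{-1}a)\]
is locally finite and is supported in a fixed neighbourhood of $\{x_io\}$. Its coboundary telescopes to $x_0\,\alpha(x_0^{-1}a)$, which represents $a$.
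\end{proof}

The next lemma is the heart of the argument. The example $X=\R^2$ shows that its bound is sharp.

\begin{Lemma}\label{three}
Let $L_1,L_2,L_3$ be tubes whose pairwise intersections are finite. If each of them carries the finite dimensional space $W$, then $\dim W\leq1$.
\end{Lemma}

\begin{proof}
Let $a\in W$, and let $c_i$ be a cochain supported in $L_i$ such that $\delta c_i$ represents $a$. Each difference $c_i-c_j$ becomes a cocycle after a change on finitely many edges. Since $H^1(X)=0$, there are 0-cochains $f$ and $f'$ with
\[\delta f=c_1-c_2,\qquad\delta f'=c_2-c_3\qquad\text{on almost all edges.}\]
After adding constants we may assume that $f=0$ at almost all vertices of $L_3$, and that $f'=0$ at almost all vertices of $L_1$. The function $f+f'$ takes a single value $\tau(a)$ at almost all vertices of $L_2$. If we make these choices on a basis and extend linearly, then $\tau:W\to k$ is linear. It is enough to show that $\tau$ is injective.

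Suppose $\tau(a)=0$. Define a 0-cochain $u$ by
\[u(v)=\begin{cases}f(v)&\text{if }f'(v)=0,\\0&\text{otherwise.}\end{cases}\]
With finitely many exceptions, the following hold. On $L_1$ we have $f'=0$, so $u=f$ and $\delta u=c_1$. On $L_2$ we have $f=-f'$, so $u=0$. On $L_3$ we have $f=0$, so again $u=0$. On an edge outside the three tubes both $\delta f$ and $\delta f'$ vanish, and hence so does $\delta u$.

Therefore $c_1-\delta u$ has finite support. Its coboundary is $\delta c_1$, so $a=0$.
\end{proof}

We say that $h\in\Gamma$ {\it confines} a subspace $V\subset H^2_c(X)$ if $h$ has infinite order and $V$ lies in a finite dimensional $h$-invariant subspace. If a power of $h$ confines $V$, then so does $h$.

\begin{Lemma}\label{exists}
Let $\dim V\geq2$. If some ray has finite dimensional $V$-span, then some element of $\Gamma$ confines $V$.
\end{Lemma}

\begin{proof}
Say the ray is an $F$-chain with span of dimension $D$. Consider the sequences of steps in $F^{\mathbb N}$ which define injective chains with span of dimension at most $D$. They form a non-empty closed set which the shift maps into itself. By Birkhoff's theorem this set contains a uniformly recurrent sequence. Let $\ga_0=1,\ga_1,\dots$ be its chain and $W\supset V$ its span.

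For some $l$ we have $W=\sum_{i\leq l}\ga_iV$. The first $l$ steps recur at times $0=t_0<t_1<\cdots$ with bounded gaps. Thus $\ga_{t_j}W\subset W$, and equality holds by dimension. The elements $\ga_{t_j}^{-1}\ga_{t_{j+1}}$ are finite in number, and they generate an infinite group $H$ which preserves $W$. It remains to find an element of infinite order in $H$.

The Cayley graph of $H$ contains a bi-infinite geodesic $\ell$. If $H$ lies within bounded distance of $\ell$, it has two ends and is virtually $\Z$, and we are done. Otherwise, join points further and further from $\ell$ to nearest points of $\ell$. Translate these nearest points to the identity and pass to a subsequence. In the limit we obtain a bi-infinite geodesic $\ell'$ and a geodesic ray $\rho$ with $d_H(\rho(t),\ell')=t$ for all $t$.

Only finitely many elements of $H$ move $o$ by a given bounded amount. So for any $r$ the $r$-neighbourhoods in $X$ of $\rho$ and of the two halves of $\ell'$ have finite pairwise intersections. By Lemma \ref{push} they carry $W$ when $r$ is large. This contradicts Lemma \ref{three}.
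\end{proof}

\begin{Lemma}\label{unique}
Suppose that $h$ confines $W$.
\begin{enumerate}
\item[(a)] There is an $r$ such that every tube which carries a two dimensional subspace of $W$ has infinite intersection with $N_r(\langle h\rangle o)$.
\item[(b)] If $\dim W\geq2$ and $h'$ also confines $W$, then $h$ and $h'$ have a common non-trivial power.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{push}, for some $r$ the $r$-neighbourhoods of the rays $(h^i)$ and $(h^{-i})$ carry $W$. Their intersection is finite, so (a) follows from Lemma \ref{three}.

For (b), apply (a) to a tube around the ray $((h')^i)$. For infinitely many $i$ we get $(h')^i=h^{j(i)}b_i$, with $b_i$ in a fixed finite set. Choose $i\neq i'$ with $b_i=b_{i'}$. Then $(h')^{i-i'}=h^{j(i)-j(i')}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
We first find $V$ and finite sets $E_t\subset\Gamma$, of size subexponential in $t$, with the following property:
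\begin{itemize}
\item[$(*)$] if $(\ga_t)$ is a ray with $\ga_0=1$ and finite dimensional $V$-span, then $\ga_t\in E_t$ for all large $t$.
\end{itemize}

Suppose that some finite dimensional subspace is confined by no element. Enlarge it to have dimension at least two and call it $V$. By Lemma \ref{exists}, $(*)$ is vacuous, and we take $E_t=\emptyset$.

Suppose instead that every finite dimensional subspace is confined by some element. Take any $V$ of dimension two and any $h$ which confines it. If $W$ is finite dimensional, some $h'$ confines $V+W$. By Lemma \ref{unique}(b), $h'$ has a power in common with $h$. So $h$ confines every finite dimensional subspace. The same is then true of every conjugate of $h$. Using Lemma \ref{unique}(b) again, we find for each $b\in\Gamma$ non-zero integers $m,m'$ with $bh^m=h^{m'}b$. Consequently
\begin{equation}\label{cosets}
\langle h\rangle b\langle h\rangle\ \text{ is a finite union of cosets }\langle h\rangle b'.
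\end{equation}

Now let $(\ga_t)$ be a ray as in $(*)$, with span $W$. Take $r$ as in Lemma \ref{unique}(a) for $h$ and $W$. Let $L\subset N_{r'}(\langle h\rangle o)$ be a tube carrying $V$. For each $t$ the tube $\ga_tL$ carries $\ga_tV\subset W$, so it meets $N_r(\langle h\rangle o)$. Hence $\ga_t\in\langle h\rangle b\langle h\rangle$ for some $b$ with $d(o,bo)\leq r+r'$. By (\ref{cosets}) we can write $\ga_t=h^{j_t}b_t$, where the $b_t$ lie in a finite set. The elements
\[h^{j_{t+1}-j_t}=b_t(\ga_t^{-1}\ga_{t+1})b_{t+1}^{-1}\]
then lie in a finite set as well, so $|j_t|=O(t)$. Fix a word metric on the finitely generated group $\Gamma$ and put
\[E_t=\{h^jb:\ |j|\leq t^2,\ b\text{ has word length at most }\sqrt t\,\}.\]
These sets do not depend on the ray, have subexponential size, and satisfy $(*)$.

Finally we make $(*)$ uniform. Fix $F$, $D$ and $\eps$. Call an $F$-chain {\it admissible} if it starts at $1$, is injective, and has span of dimension at most $D$. Choose $t_0\geq1$ with $\sum_{t\geq t_0}|E_t|e^{-\eps t}\leq1$. By $(*)$ and K\"onig's lemma there is a $t_1\geq t_0$ such that every admissible chain of length $t_1$ has $\ga_t\in E_t$ for some $t\in[t_0,t_1]$.

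Let $p(n)$ be the number of endpoints of admissible chains of length $n$. A final segment of an admissible chain, translated to start at $1$, is admissible. Hence
\[p(n)\leq\sum_{t=t_0}^{t_1}|E_t|\,p(n-t)\qquad(n\geq t_1),\]
and induction gives $p(n)=O(e^{\eps n})$. Erasing the loops of a chain makes it injective, keeps its endpoints, and increases neither its length nor its span. So the number we want to bound is at most $p(0)+\dots+p(n)=O(e^{\eps n})$.
\end{proof}

\section{Manifolds of dimension at most four}

We return to the notation of Section 2. We begin with some known facts about $\M$ (compare \cite[Section 3]{PP2}).

\begin{Lemma}\label{wedge}
Let $M$ be closed of dimension $d=3$ or $4$, with $\pi$ infinite. Then $H_{d-1}(\M;\Z)$ is free abelian, of rank one less than the number of ends of $\pi$, and $H_2(\M;\Z)$ is torsion free. All reduced integral homology classes of $\M$ are spherical, and $\M$ is homotopy equivalent to the suspension of a connected complex.
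\end{Lemma}

\begin{proof}
For $R=\Z$ or $\Z/p$, the group $H_{d-1}(\M;R)\cong H^1_c(\M;R)$ consists of the locally constant $R$-valued functions on the space of ends, modulo constants. This gives the first claim. It also shows that reduction mod $p$ is onto in degree $d-1$, so $H_{d-2}(\M;\Z)$ has no torsion.

The reduced homology of $\M$ lies in degrees two and three, where the Hurewicz map of a simply connected space is onto. Since $H_3$ is free, there is a homology equivalence to $\M$ from the wedge of a Moore space $M(H_2,2)$ and a collection of 3-spheres. It is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{Lemma}\label{sphere}
Let $M$ be a closed $4$-manifold with $\pi$ infinite. If $H_2(\M;\Q)\cong\Q$, then $H_2(\M;\Z)\cong\Z$. If $\M$ is homotopy equivalent to $S^2$ or $S^3$, then $\chi(M)\leq0$.
\end{Lemma}

\begin{proof}
For $R=\Z$ or $\Q$, the spectral sequence of the covering gives an exact sequence
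\[0\to H^2(\pi;R\pi)\to H^2_c(\M;R)\to{\rm Hom}_\pi(H_2(\M;\Z),R\pi).\]
Suppose $H_2(\M;\Q)\cong\Q$. The last term vanishes, because $\Q\pi$ has no non-zero finite dimensional submodule. By Poincar\'e duality, $H^2(\pi;R\pi)\cong H_2(\M;R)$. B. Bowditch \cite{Bd} proved that a finitely presented group with $H^2(\pi;\Q\pi)\cong\Q$ has a subgroup of finite index which is the fundamental group of a closed aspherical surface $B$. Hence $H_2(\M;\Z)\cong H^2(\pi;\Z\pi)\cong\Z$.

If $\M\simeq S^2$, a finite covering of $M$ thus maps to $B$ with homotopy fibre $S^2$. Its Euler number is $2\chi(B)\leq0$. If $\M\simeq S^3$, then $\pi$ has two ends and is virtually $\Z$. The same argument with $S^1$ in place of $B$ gives $\chi(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
In dimensions one and two $M$ is aspherical, so let $d=\dim M$ be $3$ or $4$. Take $k=\Q$. We will show that
\begin{equation}\label{goal}
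\dim\widetilde H_*(\M;\Q)\geq2\quad\Longrightarrow\quad\h>\la.
\end{equation}
This suffices. Indeed, if the dimension is at most one, Lemmas \ref{wedge} and \ref{sphere} show that $\M$ has the integral homology of a point, $S^2$ or $S^3$. Being simply connected, it then has the corresponding homotopy type.

Suppose first that $\la=0$; this is the case treated in \cite{PP2}. Apply Lemma \ref{detour}(a) to two independent spheres, with $n=0$ and all $I_j=\{0\}$. We get $r(1,Cm)\geq2^m$, and so $\h>0$.

From now on $\la>0$. Then $\pi$ has one end or infinitely many, so the dimension of $H_{d-1}(\M)$ is zero or infinite. Hence one of the spaces
\[H_{d-2}(\M)\cong H^2_c(\M),\qquad H_{d-1}(\M)\cong H^1_c(\M)\cong H^2_c(\M\times\R)\]
has dimension at least two. These isomorphisms commute with $\pi$ up to sign, which does not affect spans. Apply Proposition \ref{few} to the action of $\pi$ on $\M$, or to the action of $\pi\times\Z$ on $\M\times\R$. Its conclusion survives if $V$ is enlarged. So by Lemma \ref{wedge} we may assume that $V\subset\widetilde H_*(\M)$ is spanned by a finite set of spheres.

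Let $C$ be the constant of Lemma \ref{detour} for these spheres, and fix an integer
\[D>e^{C\la}.\]
Call a chain {\it rich} if its $V$-span has dimension at least $D$. Let $P(l)$ consist of $1$ and the endpoints of those $F$-chains from $1$ of length at most $l$ which are not rich. Proposition \ref{few} gives a constant $K\geq1$ with
\[|P(l)|\leq Ke^{\la l/2}\qquad\text{for all }l\geq0.\]

Take $\ga\in B_n$ with track $\ga_0,\dots,\ga_n$, and put $\ga_{n+1}=\ga$. Starting from $t_0=0$, cut off the shortest possible rich blocks $\ga_{t_i},\dots,\ga_{t_{i+1}-1}$ of the track, one after another. Stop when the remainder is empty or not rich. If we obtain $j$ blocks, then $0<t_1<\dots<t_j\leq n+1$. A block ceases to be rich when its last element is removed. Since $1\in F$, it follows that
\[\ga_{t_i}^{-1}\ga_{t_{i+1}}\in P(t_{i+1}-t_i)F^2\quad(i<j),\qquad\ga_{t_j}^{-1}\ga\in P(n+1-t_j).\]
So the number of $\ga\in B_n$ with exactly $j$ blocks is at most
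\[\binom{n+1}{j}|F|^{2j}K^{j+1}e^{\la(n+1)/2}.\]
For a sufficiently small $\eta>0$, the sum of these numbers over $j<\eta n$ is $O(e^{3\la n/4})$. Hence for large $n$ at least half of the elements of $B_n$ have $m=\lceil\eta n\rceil$ or more rich blocks. For each of them Lemma \ref{detour}(a) gives $r(\ga,n+Cm)\geq D^m$. By Lemma \ref{morse} and the choice of $D$,
\[\h\geq\frac{\la+\eta\log D}{1+C\eta}>\la.\]
This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of the Corollary]
If $\pi$ is finite, then $\la=0$ and the claim is (\ref{half}). Suppose that $\pi$ is infinite and $g$ is tight. By Theorem C, all Betti numbers of $\Omega\M$ are at most one. Since $f$ lifts to $\M$, the rank of $H_{\leq i}(\Omega f)$ is at most $i+1$, a contradiction.
\end{proof}

\begin{Remark}\label{five}{\rm Proposition \ref{few} fails for $H^3_c$. Let $M$ be the product of a closed hyperbolic surface $B$ with $(S^1\times S^2)\#(S^1\times S^2)$. Then $H^3_c(\M)\cong H_2(\M)$ is infinite dimensional, but $\pi_1(B)$ acts trivially on $H_2(\M)$. So exponentially many elements are reached without meeting any new class. We do not know whether this 5-manifold has a tight metric.}
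\end{Remark}

\section{Geometric structures and tight metrics}

We refer to C. T. C. Wall \cite{W} for the four dimensional geometries. Five geometries of exponential growth occur for surfaces which are not of general type, and we now check that they are tight. Closely related entropy computations for solvable groups can be found in \cite{BT,BP,GL}.

\begin{Proposition}\label{geom}
Let $(M,g)$ be a closed manifold modelled on $S^2\times\Hy^2$, $\Eu^2\times\Hy^2$, $\SL\times\Eu^1$, $\Sol^4_0$ or $\Sol^4_1$. Then $g$ is tight.
\end{Proposition}

\begin{proof}
Both entropies scale in the same way, and neither changes on passing to a finite covering. We normalize $g$ as follows. The first three models have a Riemannian submersion onto $\Hy^2$, to which we give curvature $-1$. The last two are groups $N\rtimes\R$ with left invariant metrics, where $N$ is $\R^3$ or the Heisenberg group. Here we arrange that, for a unit vector $Z$ orthogonal to the Lie algebra $\mathfrak n$ of $N$, the eigenvalues of $\ad Z$ on $\mathfrak n$ are $(1,-\frac12,-\frac12)$ and $(1,-1,0)$ respectively. By Manning's inequality it is enough to prove $\h\leq1\leq\la(g)$.

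\smallskip
{\it The volume entropy.} In the first three cases balls project onto balls of $\Hy^2$ of the same radius, so $\la(g)\geq1$. In the other two, choose $Y\neq0$ in $\mathfrak n$ with $[Z,Y]=Y$. The points
\[\exp(je^{-t}Y)\exp(-tZ)=\exp(-tZ)\exp(jY),\qquad j\in\Z,\quad0\leq j\leq e^t,\]
lie within distance $t+|Y|$ of the identity. They are uniformly separated, by left invariance. So again $\la(g)\geq1$.

\smallskip
{\it The topological entropy.} We use two results. By R. Bowen \cite[Theorem 17]{Bo}, the entropy of an extension is at most the entropy of the base plus the supremum of the entropies of the fibres. By L.-S. Young \cite{Yo}, a continuous flow on a compact surface has zero entropy.

We may assume that $M=\Gamma\backslash G/G_o$, where $G$ is the identity component of the isometry group of the model and $G_o$ is the isotropy group. Identify the tangent space at $o$ with a $G_o$-invariant complement $\mathfrak m\subset\mathfrak g$ of the Lie algebra of $G_o$, and let $S^3\subset\mathfrak m$ be the unit sphere. Lifting geodesics horizontally exhibits the geodesic flow as a factor of a flow
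\[(x,v)\mapsto(x\,u(t,v),\psi_t(v))\qquad\text{on }\Gamma\backslash G\times S^3.\]
Here $u^{-1}\dot u=\psi_t(v)$, and the Euler flow $\psi_t$ commutes with $G_o$.

The flow $\psi_t$ has zero entropy. For $\Sol^4_1$, the component of $v$ along the centre of $\mathfrak g$ is a first integral, and its levels are 2-spheres or points. In the other four cases $G_o$ contains a circle which rotates a plane in $\mathfrak m$ and fixes its orthogonal complement. The quotient of $S^3$ by this circle is a disc, and the fibres have zero entropy by equivariance. In either case the two results above apply.

It remains to bound the entropy of the fibres $\Gamma\backslash G\times\{v\}$. Let $A(t)$ be the supremum over $v$ of the norm of $\Ad u(t,v)^{-1}$ on the full exterior algebra of $\mathfrak g$. In a left invariant frame, right translation by $u$ has derivative $\Ad u^{-1}$. So for fixed $t$ and small $\eps$, the time $t$ map sends each $\eps$-ball of a fibre into a union of at most $c\,A(t)$ balls of radius $\eps$, where $c$ depends only on $\dim G$. Iterating, we see that the fibre entropy is at most $t^{-1}\log(c\,A(t))$. Thus it suffices to bound $A(t)$ by $e^t$ times a polynomial.

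In the first three cases $\mathfrak g=\mathfrak{sl}_2(\R)\oplus\mathfrak r$, where $\mathfrak r$ is $\mathfrak{so}(3)$, the Lie algebra of motions of the plane, or $\R^2$. On $\mathfrak r$ the adjoint action grows at most linearly in $t$. On $\mathfrak{sl}_2(\R)$ its singular values are $e^s,1,e^{-s}$ in a suitable fixed norm, where $s\leq t$ is the distance by which $u$ moves the base point of $\Hy^2$. This gives the bound.

In the last two cases $\mathfrak g$ is solvable, so $\ad$ is triangular over $\C$. For $v\in S^3$, the real parts of the diagonal entries of $\ad v$ are zero or $\langle v,Z\rangle$ times the three eigenvalues listed above. Any partial sum of these eigenvalues has absolute value at most one. So on the exterior algebra $\Ad u^{-1}$ solves a triangular linear equation with bounded coefficients, whose diagonal entries have real part at most one. Solving it row by row gives the bound.
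\end{proof}

\section{Tight metrics on complex surfaces}

We use the Enriques--Kodaira classification \cite{BHPV} freely. Consider the following condition on a compact complex surface $S$:
\begin{itemize}
\item[(T)] $\widetilde S$ is contractible, or homotopy equivalent to $S^2$ or $S^3$, or compact with $b_2(\widetilde S)\leq2$.
\end{itemize}
A surface with a tight metric satisfies (T). If $\pi_1(S)$ is infinite, this is Theorem C. If it is finite, the metric has zero entropy, and a closed simply connected 4-manifold with such a metric has $b_2\leq2$ \cite{PP0}.

\begin{Lemma}\label{T}
Suppose that $S$ satisfies {\rm (T)}. If $\pi_1(S)$ is finite, then it is trivial. If $\pi_1(S)$ is infinite, then $S$ has no smooth connected summand $\overline{\C P^2}$, and either $S$ is aspherical or $\chi(S)\leq0$.
\end{Lemma}

\begin{proof}
If $\widetilde S$ is compact, then $2p_g(\widetilde S)+1\leq b_2(\widetilde S)\leq2$. So its holomorphic Euler characteristic is $1$. This number is multiplicative under coverings, and hence $S=\widetilde S$. If $\pi_1(S)$ is infinite, a summand $\overline{\C P^2}$ would give $H_2(\widetilde S)$ infinite rank. The last claim follows from Lemma \ref{sphere}.
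\end{proof}

\begin{proof}[Proof of Theorem A]
We have seen that (1) implies (T). So does (2), since each four dimensional model is diffeomorphic to $\R^4$, $S^2\times\R^2$, $S^3\times\R$, $S^4$, $\C P^2$ or $S^2\times S^2$. It is therefore enough to show that (T) implies (3), and that (3) implies both (1) and (2).

Assume (T). If $\pi_1(S)$ is finite, then $S$ is simply connected with $\chi(S)\leq4$. Simply connected surfaces with $\kappa=0$ or $1$ have $\chi\geq12$. So $S$ is rational, and it is $\C P^2$ or a $\C P^1$-bundle over $\C P^1$.

If $\pi_1(S)$ is infinite, then $S$ is minimal by Lemma \ref{T}. Suppose it is not listed in (3). Then $\chi(S)>0$, so $S$ is aspherical. Moreover $S$ is either elliptic with $\kappa=1$, or of class VII with $b_2>0$.

In the first case $\pi_1(S)$ is the orbifold fundamental group of the base curve \cite[Chapter II, Theorem 2.3]{FM}. It has virtual cohomological dimension two, so $S$ cannot be aspherical. In the second case we use the theorem of \cite{O,VII} that every minimal surface of class VII with $b_2>0$ contains a global spherical shell. By \cite{K}, $S$ is then diffeomorphic to $(S^1\times S^3)\#b_2\overline{\C P^2}$, which contradicts Lemma \ref{T}. This proves (3).

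Now assume (3). A minimal surface of class VII with $\chi=0$ is a Hopf surface or an Inoue surface \cite{T}. So there are four cases.
\begin{enumerate}
\item[(i)] $S$ is $\C P^2$, ruled of genus $0$ or $1$, a Hopf surface, a torus, hyperelliptic, or a primary or secondary Kodaira surface. By \cite[Theorems E and F]{PP1}, $S$ satisfies (2) and has a metric of zero entropy. Such a metric is tight.
\item[(ii)] $S$ is ruled of genus at least two. There are two oriented $S^2$-bundles over the base, and both are flat $SO(3)$-bundles. For the non-trivial one, send one standard pair of generators to half turns about perpendicular axes and the other generators to the identity. So $S$ has the geometry $S^2\times\Hy^2$.
\item[(iii)] $S$ is elliptic with $\kappa=1$ and $\chi=0$. Its base orbifold is hyperbolic, and $S$ has the geometry $\Eu^2\times\Hy^2$ or $\SL\times\Eu^1$ by \cite[Theorem 7.4]{W}.
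\item[(iv)] $S$ is an Inoue surface with $b_2=0$. It has the geometry $\Sol^4_0$ or $\Sol^4_1$ by \cite[Proposition 9.1]{W}.
\end{enumerate}
In the last three cases Proposition \ref{geom} supplies a tight metric.
\end{proof}

\begin{proof}[Proof of Theorem B]
The surface $S$ satisfies (T), and $\chi(S)>0$ because $S$ is of general type. If $\pi_1(S)$ is infinite, Lemma \ref{T} shows that $S$ is aspherical. An aspherical projective surface contains no rational curve, so its canonical bundle is ample if it is of general type.

If $\pi_1(S)$ is finite, then $S$ is simply connected and $1\leq b_2(S)\leq2$. A surface of general type with $b_1=0$ and $b_2=1$ has $c_1^2=3c_2$. By Yau's theorem \cite{Ya} it is a ball quotient, so it is not simply connected. Hence $b_2(S)=2$.
\end{proof}

\end{document}
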